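\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\ov}{\overline}
\nc{\sk}{{\mathsf k}}
\nc{\bO}{{\mathbf O}}
\nc{\bF}{{\mathbf F}}
\nc{\ZZ}{{\mathbb Z}}
\nc{\QQ}{{\mathbb Q}}
\nc{\PP}{{\mathbb P}}
\nc{\BA}{{\mathbb A}}
\nc{\Gm}{{{\mathbb G}_m}}
\nc{\Qlb}{\ov{\QQ}{}_\ell}
\nc{\CA}{{\mathcal A}}
\nc{\CF}{{\mathcal F}}
\nc{\CK}{{\mathcal K}}
\nc{\CL}{{\mathcal L}}
\nc{\CO}{{\mathcal O}}
\nc{\CT}{{\mathcal T}}
\nc{\fg}{{\mathfrak g}}
\nc{\fh}{{\mathfrak h}}
\nc{\fL}{{\mathfrak L}}
\nc{\Gr}{\on{Gr}}
\nc{\Conv}{\on{Conv}}
\nc{\Rep}{\on{Rep}}
\nc{\Hom}{\on{Hom}}
\nc{\Ext}{\on{Ext}}
\nc{\Spec}{\on{Spec}}
\nc{\GL}{\on{GL}}
\nc{\SL}{\on{SL}}
\nc{\PSL}{\on{PSL}}
\nc{\D}{\on{D}}
\nc{\RG}{\on{R\Gamma}}
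\nc{\PPerv}{\on{{\PP}erv}}
\nc{\ch}{{\check h}}
\nc{\cal}{{\check\alpha}}
\nc{\crho}{{\check\rho}}
\nc{\cT}{{\check T}_N}
\nc{\cG}{{\check G}_N}
\nc{\cB}{{\check B}_N}
\nc{\la}{\langle}
\nc{\ra}{\rangle}

\begin{document}

\title[Twisted geometric Satake equivalence]
{A simpler proof of the twisted geometric Satake equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg and Lysenko identified the monodromic spherical perverse sheaves on
the determinant bundle over the affine Grassmannian of an almost simple group
with the representations of a semisimple group $\cG$. We give a simpler proof.
The Tannakian formalism is applied before anything is known about
semisimplicity. An elementary argument with highest weight modules then yields
both the reductivity of the Tannakian group and its root datum. We use neither
parity vanishing, nor the decomposition theorem, nor the Satake categories of
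intermediate Levi subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be an almost simple group over an algebraically closed field $\sk$, and
put $\bO=\sk[[t]]$, $\bF=\sk((t))$. The affine Grassmannian $G(\bF)/G(\bO)$
carries a determinant line bundle. On its punctured total space, consider the
$G(\bO)$-equivariant perverse sheaves with a given monodromy of finite order
along the fibres. Finkelberg and Lysenko \cite{FL} showed that these form the
category of representations of a semisimple group $\cG$, and found its root
datum. We give a simpler proof of this result, stated below as
Theorem~\ref{thm_main}. The statement includes a sign in the commutativity
constraint that is absent from \cite{FL} and cannot be omitted; see
Remark~\ref{rem_sign}.

The proof in \cite{FL}, like its extension to reductive groups in \cite{L},
follows \cite{MV}. It has two substantial steps besides the construction of a
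fibre functor. The first is semisimplicity, which is deduced from parity
vanishing. As Zhao \cite{Z} points out, the usual proof of parity vanishing does
not apply in the presence of monodromy, and one appeals instead to \cite{Lu} or
to an argument from \cite{LY}. The second is the computation of the roots, for
which the tensor category, the fibre functor and the dual group are constructed
again for Levi subgroups. More general forms of the theorem appear in
\cite{R,GL,Z}, and a derived version in \cite{DLYZ}.

We replace both steps by Proposition~\ref{prop_criterion}, an elementary
statement about affine group schemes in characteristic zero. A computation in
the tensor square of a highest weight module determines the roots of the
reductive quotient of the Tannakian group. Once these are known, any nonsplit
extension would produce a nonsplit self-extension of an irreducible module,
which is impossible. Thus semisimplicity is the last thing we prove. We also do
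without a geometric construction of duals, equivariance under changes of
coordinate, and the classification of central extensions of $G(\bF)$. Apart from
standard facts on sheaves and reductive groups, we quote only the geometry of
the untwisted Grassmannian, Braden's theorem and the Tannakian formalism. No
result of \cite{FL} is assumed, and neither is the untwisted equivalence.

The following ideas are borrowed. Fusion and the weight functors come from
\cite{BD,MV} and, in the twisted case, from \cite{FL}. Hyperbolic localization
in families is used in the manner of \cite[Chapter~VI]{FS}. Our way of obtaining
rigidity and the first two steps of Proposition~\ref{prop_criterion} are
adapted from \cite[\S7]{MV} and \cite[\S9]{BR}. The grading in
Lemma~\ref{lem_blocks} is Zhao's \cite{Z}, and Section~\ref{sect_rank_one} is a
variant of the monodromy computation in \cite[\S4.4]{FL}. Finally, the updated
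version of \cite{Z} records a proof of semisimplicity without parity vanishing,
suggested by Gaitsgory. We have not compared it with Step~4 of
Proposition~\ref{prop_criterion}, and we claim no priority for that step.

\section{Main result}

\subsection{Notations}
\label{sect_notations}

We keep the notation of \cite{FL} where possible. Let $p\ge0$ be the
characteristic of $\sk$ and $\ell\ne p$ a prime. Fix a maximal torus and a Borel
subgroup $T\subset B\subset G$. We write $W$ for the Weyl group, $R^*$ for the
roots, $\cal_i$ for the simple roots, $\alpha_i$ for the simple coroots, and
$2\crho$ for the sum of the positive roots. For coweights, $\mu\le\lambda$ means
that $\lambda-\mu$ is a sum of simple coroots.

Let $(\,,)$ be the $W$-invariant $\QQ$-valued form on $X_*(T)$ for which short
coroots have square $2$. Let $\iota:X_*(T)\to X^*(T)\otimes\QQ$ be the associated
map, so that $\iota(\alpha_i)=\frac12(\alpha_i,\alpha_i)\cal_i$. The dual Coxeter
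number is $\ch=1+\la\theta,\crho\ra$, where $\theta$ is the coroot of the highest
root. We have
\begin{equation}
\label{eq_Killing}
\sum_{\cal\in R^*}\la\nu,\cal\ra\,\cal=2\ch\,\iota(\nu).
\end{equation}
Indeed, the two sides are proportional by $W$-invariance. The short coroot
$\theta$ pairs to $2$ with the highest root and to $0$ or $1$ with the other
positive roots. Hence
$\sum_{\cal\in R^*}\la\theta,\cal\ra^2=2(\la\theta,2\crho\ra+2)=4\ch$, which fixes
the constant.

Let $d$ be the least positive integer with $d\iota(X_*(T))\subset X^*(T)$. By
(\ref{eq_Killing}) it divides $\ch$. Fix $N\ge1$ and put
$$
c=d/N,\qquad e=2\ch N/d,\qquad
\Lambda=\{\nu\in X_*(T)\mid c\,\iota(\nu)\in X^*(T)\}.
$$
Thus $e$ is an even integer and $ec=2\ch$. As in \cite{FL}, we assume $p\nmid e$
and fix a faithful character $\zeta_a:\mu_e(\sk)\to\Qlb^*$. Let
$\Lambda^+\subset\Lambda$ be the set of dominant elements, and $\cT$ the torus
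over $\Qlb$ with weight lattice $\Lambda$. Put
$c_i=d(\alpha_i,\alpha_i)/2N$, so that $c\,\iota(\alpha_i)=c_i\cal_i$. Let
$\delta_i$ be the denominator of $c_i$, and set
$$
\beta_i=\delta_i\alpha_i\in\Lambda,\qquad Q=\bigoplus\nolimits_i\ZZ\beta_i .
$$

\subsubsection{The Grassmannian}
Let $\Gr=G(\bF)/G(\bO)$ and $\fg=\on{Lie}G$. Let $\fL$ be the
$G(\bO)$-equivariant line bundle on $\Gr$ whose fibre at $gG(\bO)$ is the
relative determinant $\det(\fg(\bO):\on{Ad}_g\fg(\bO))$. Put
$\Gr^\lambda=G(\bO)t^\lambda$ and $S^\pm_\nu=U^\pm(\bF)t^\nu$, where $U^+$ and
$U^-$ are the unipotent radicals of $B$ and of the opposite Borel subgroup. We
use the following standard facts; see \cite[\S\S2--4, 14]{MV}.

The ind-scheme $\Gr$ is a union of projective schemes on which $\fL$ is ample.
Its components are indexed by $X_*(T)$ modulo the coroot lattice. For dominant
$\lambda$ the orbit $\Gr^\lambda$ has dimension $\la\lambda,2\crho\ra$, and its
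closure $\ov\Gr{}^\lambda$ contains $t^\nu$ if and only if $w\nu\le\lambda$ for
all $w\in W$. The $S^+_\nu$ partition $\Gr$, as do the $S^-_\nu$. The closure of
$S^+_\nu$ is the union of the $S^+_\mu$ with $\mu\le\nu$. Finally,
\begin{equation}
\label{eq_dim}
\dim(S^\pm_\nu\cap\Gr^\lambda)\le\la\lambda\pm\nu,\crho\ra .
\end{equation}

\subsubsection{Twisted sheaves}
Let $L$ be a line bundle on a scheme $Y$. The quotient stack of its punctured
total space by $\Gm$, acting through $y\mapsto y^e$, is a $\mu_e$-gerbe over $Y$.
A \emph{twisted complex} on $(Y,L)$ is a bounded constructible $\Qlb$-complex on
this gerbe on which $\mu_e$ acts by $\zeta_a$. These form a category $\D(Y,L)$.

A trivialization $s$ of $L$ gives an equivalence $s^*:\D(Y,L)\to\D(Y)$. If $f$ is
an invertible function, then $(fs)^*K=s^*K\otimes f^*\CL^{\zeta_a}$, where
$\CL^{\zeta_a}$ is the Kummer sheaf on $\Gm$. Direct and inverse images are
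defined for maps compatible with the line bundles, and exterior products are
twisted by the exterior product of the line bundles. Verdier duality replaces
$L$ by $L^{-1}$. Local assertions, such as perversity, may be checked in a
trivialization.

Let $\PPerv_{G,N}$ be the category of $G(\bO)$-equivariant twisted perverse
sheaves on $(\Gr,\fL)$ with support of finite type. Pulling back to the punctured
total space of $\fL$ identifies it with the category so denoted in \cite{FL},
including the shift $[-1]$ made there.

\begin{lem}
\label{lem_orbits}
Let $\nu\in X_*(T)$.
\begin{enumerate}
\item[(i)] On the fibre $\fL_\nu$ at $t^\nu$, the torus $T$ acts by
$2\ch\iota(\nu)$, and loop rotation acts with weight $\ch(\nu,\nu)$.
\item[(ii)] There is a nonzero $G(\bO)$-equivariant twisted local system on
$\Gr^\nu$ if and only if $\nu\in\Lambda$. In that case each of them is a multiple
of one local system $E^\nu$ of rank one. For any trivialization $s$ of $\fL$ over
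a subscheme of $\Gr^\nu$, the local system $s^*E^\nu$ comes from a
$\mu_e$-torsor.
\item[(iii)] The same holds for $T(\bO)$ acting on the point $t^\nu$. A central
element $z\in G(\sk)$, which acts trivially on $\Gr$ and $\fL$, acts on the
resulting rank one object by $\zeta_a\big(c\iota(\nu)(z)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
A root $\cal$ with $\la\nu,\cal\ra=n$ contributes $\det(\bO:t^n\bO)$ to
$\fL_\nu$. This line has $T$-weight $n\cal$ and rotation weight $n(n-1)/2$.
Summing over $R^*$ and using (\ref{eq_Killing}) gives (i).

Let $P$ be the stabilizer of $t^\nu$ in $G(\bO)$, and $\chi$ its character on
$\fL_\nu$. The group $P$ is connected. It is an extension of the centralizer of
$\nu$ in $G$ by a pro-unipotent group, so $X^*(P)$ is a saturated sublattice of
$X^*(T)$. Equivariant twisted local systems are the representations of the
component group of
$$
\{(h,y)\in P\times\Gm\mid y^e\chi(h)=1\}
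$$
on which $\mu_e$ acts by $\zeta_a$. This component group is a quotient of
$\mu_e$. It equals $\mu_e$ exactly when $\chi=\chi_1^e$ for a character $\chi_1$,
and the identification is then $(h,y)\mapsto y\chi_1(h)$. By (i), $\chi_1$ exists
exactly when $\nu\in\Lambda$, and then $\chi_1|_T=c\iota(\nu)$. It defines an
$e$-th root of $\fL|_{\Gr^\nu}$, and the torsor in (ii) consists of the $e$-th
roots of $s$ in this line bundle. The same argument with $P=T(\bO)$ gives (iii).
\end{proof}

Thus $\PPerv_{G,N}$ is an abelian category of finite length. Its irreducible
objects are the intermediate extensions $\CA^\lambda$ of
$E^\lambda[\dim\Gr^\lambda]$, for $\lambda\in\Lambda^+$.

\subsection{Convolution}

Let $m:G(\bF)\times^{G(\bO)}\Gr\to\Gr$ be the multiplication map. Relative
determinants are transitive, so $m^*\fL$ is the twisted product of two copies of
$\fL$. For $K_1,K_2\in\PPerv_{G,N}$ we may therefore form
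$K_1*K_2=m_!(K_1\tilde\boxtimes K_2)$. The map $m$ is ind-proper, and stratified
semismall for the stratifications by orbits and their twisted products
\cite[Lemma~4.4]{MV}. Trivializing $\fL$ locally on the target, we see that
$K_1*K_2$ is perverse, so it belongs to $\PPerv_{G,N}$. The unit object is
$\CA^0$.

\subsection{Fusion}
\label{sect_fusion}

Let $X=\BA^1\subset\PP^1$. For a nonempty finite set $I$, let $\Gr_I$ classify
points $(x_i)\in X^I$ together with a $G$-torsor $\CF$ on $\PP^1$ trivialized
away from the $x_i$. Let $\fL_I$ be the line bundle with fibre
$\det\RG(\PP^1,\fg\otimes\CO)\otimes\det\RG(\PP^1,\fg_\CF)^{-1}$. For $|I|=1$,
translation identifies $\Gr_I$ with $\Gr\times X$.

A surjection $I\to J$ with fibres $I_j$ defines a diagonal $X^J\subset X^I$, over
which $(\Gr_I,\fL_I)$ restricts to $(\Gr_J,\fL_J)$. It also defines the open set
$U_{I/J}\subset X^I$ where points indexed by different fibres are distinct. Over
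$U_{I/J}$ the pair $(\Gr_I,\fL_I)$ is the product of the
$(\Gr_{I_j},\fL_{I_j})$. Our determinant lines are even, so this factorization
commutes with permutations without signs. Put $U_I=U_{I/I}$.

Choose an order on $I$. Let $\Conv_I$ classify chains of successive modifications
of the trivial torsor at the points $x_i$, and let $m:\Conv_I\to\Gr_I$ be the
composition map. It is ind-proper, and an isomorphism over $U_I$. Locally in the
smooth topology, $(\Conv_I,m^*\fL_I)$ is $(\Gr,\fL)^I\times X^I$. Objects
$K_i\in\PPerv_{G,N}$ have a twisted product on $\Conv_I$, which in these charts
is the pull-back of $\boxtimes_iK_i$. Let $\CK$ be its direct image under $m$.

\begin{lem}
\label{lem_fusion}
For every diagonal $X^J\subset X^I$, the complex $\CK|_{X^J}[|J|]$ is perverse,
and is the intermediate extension of its restriction over $U_J$.
\end{lem}

\begin{proof}
Stratify $X^J$ by the $U_{J'}$, where $J'$ runs over the quotients of $J$. Take a
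stratum of codimension $r$. The $*$-restriction of $\CK$ over it is a constant
family whose fibre is an exterior product of convolutions. So it lies in perverse
degree $|J|-r$. In the charts above, the $!$-restriction from $X^J$ to the
stratum is the $*$-restriction shifted by $[-2r]$. By proper base change the same
holds for $\CK|_{X^J}$, whose $!$-restriction thus lies in degree $|J|+r$.
\end{proof}

Hence $\CK$ is independent of the order; we denote it by $\circledast_IK_i$. Its
fibre $*_IK_i$ at the origin is the convolution of the $K_i$ in any order. Over
$U_{I/J}$ we have $\circledast_IK_i=\boxtimes_j(\circledast_{I_j}K_i)$, since
both sides are extended from $U_I$. Restricting this to $U_J$ and extending by
Lemma~\ref{lem_fusion} gives
\begin{equation}
\label{eq_diagonal}
(\circledast_IK_i)|_{X^J}\cong\circledast_J(*_{I_j}K_i).
\end{equation}
These isomorphisms are compatible with bijections and with composition of
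surjections. This may be checked over the open stratum of the smallest diagonal
involved, where it follows from factorization. Their fibres at the origin make
$\PPerv_{G,N}$ a symmetric monoidal category. This is the structure of
\cite[\S2.3]{FL}, computed on the curve $\PP^1$ in the coordinate $t$.

\subsection{Main result}

The form $c(\,,)$ is integral on $\Lambda$, so
$$
\epsilon(\nu)=\la\nu,2\crho\ra+c(\nu,\nu)\pmod 2
$$
defines a homomorphism $\Lambda\to\ZZ/2\ZZ$. It vanishes on $Q$, because
$c(\beta_i,\beta_i)=2\delta_i^2c_i$. We will see in Section~\ref{sect_fibre} that
$\PPerv_{G,N}$ has a $\ZZ/2\ZZ$-grading, compatible with convolution, in which
$\CA^\lambda$ has parity $\epsilon(\lambda)$. Let $\PPerv^\natural_{G,N}$ be the
same monoidal category with the commutativity constraint multiplied by $-1$ on
pairs of odd objects.

\begin{thm}
\label{thm_main}
The tensor category $\PPerv^\natural_{G,N}$ is canonically equivalent to
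$\Rep(\cG)$ for a connected semisimple group $\cG$ over $\Qlb$. This group
contains $\cT$ canonically as a maximal torus, and its Weyl group is
$W\subset\on{Aut}(\Lambda)$. The choice of $B$ determines a Borel subgroup
$\cT\subset\cB\subset\cG$, with simple roots $\delta_i\alpha_i$ and simple
coroots $\cal_i/\delta_i$.
\end{thm}

\noindent{\bf Examples.}
\begin{itemize}
\item For $N=1$ we have $\Lambda=X_*(T)$ and $\delta_i=1$, so $\cG$ is the
Langlands dual group.
\item For $G=\SL_2$ the positive root of $\cG$ is $N\alpha$. If $N$ is odd, then
$\Lambda=\ZZ N\alpha$ and $\cG=\PSL_2$. If $N$ is even, then
$\Lambda=\ZZ\frac N2\alpha$ and $\cG=\SL_2$.
\end{itemize}

\begin{rem}
\label{rem_sign}
The modification in \cite[\S4.2]{FL} uses only the term $\la\nu,2\crho\ra$. The
underlying monoidal category is the same as ours. So is the commutativity
constraint whenever $c(\nu,\nu)$ is even on $\Lambda$, for instance when $G$ is
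simply connected and $N$ is odd. In general the second term is forced by
Lemma~\ref{lem_sign}. Without it, for $G=\SL_2$ and $N=2$, the object
$\CA^\alpha$ would have dimension $-2$. This sign is known: it enters the
metaplectic dual data of \cite{GL}, and the example just given is discussed in
the introduction to \cite{Z}.
\end{rem}

\begin{rem}
\label{rem_canonical}
The construction involves one auxiliary choice, a splitting of the category
attached to $T$ in Section~\ref{sect_fibre}; compare the input data of \cite{L}.
Any two splittings are isomorphic, by an isomorphism unique up to $\cT$. The
resulting groups are therefore identified up to conjugation by $\cT$. In
particular the inclusion of $\cT$, the subgroup $\cB$ and the isomorphism class
of the equivalence do not depend on the choice.
\end{rem}

\section{A criterion for reductivity}

This section contains no geometry. Representations are finite-dimensional over
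$\Qlb$, and $V_\nu$ denotes a weight space of $\cT$.

\begin{prop}
\label{prop_criterion}
Let $H$ be an affine group scheme over $\Qlb$ with a homomorphism $\cT\to H$.
Suppose we are given representations $L^\lambda$ and $\Delta^\lambda$, for
$\lambda\in\Lambda^+$, with the following properties.
\begin{enumerate}
\item[(a)] The $L^\lambda$ are all the irreducible representations, and $L^0$ is
trivial. Every weight $\nu$ of $L^\lambda$ satisfies $w\nu\le\lambda$ for all
$w\in W$, and every $w\lambda$ is a weight of multiplicity one.
\item[(b)] The weights of an indecomposable representation are congruent modulo
$Q$.
\item[(c)] The weights of $\Delta^\lambda$ are $\le\lambda$, and
$\Delta^\lambda_\lambda$ is a line, spanned by a vector $v_\lambda$. If all
weights of $V$ are $\le\lambda$, then evaluation at $v_\lambda$ is a bijection
$\Hom_H(\Delta^\lambda,V)\to V_\lambda$.
\item[(d)] $\dim\Delta^\lambda_{\lambda-n\beta_i}=1$ for integers $n$ with
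$0<n\delta_i<\la\lambda,\cal_i\ra$.
\end{enumerate}
Then $H$ is a connected semisimple algebraic group with maximal torus $\cT$ and
Weyl group $W$. The $\beta_i$ form a system of simple roots, with coroots
$\cal_i/\delta_i$.
\end{prop}

\begin{proof}
We first draw some consequences of (c). The quotient of $\Delta^\lambda$ by the
submodule generated by $v_\lambda$ receives no nonzero map from $\Delta^\lambda$,
so $v_\lambda$ generates $\Delta^\lambda$. Also $L^\lambda$ is a quotient of
$\Delta^\lambda$. The endomorphisms of $\Delta^\lambda$ are scalars, so by (b) its
weights lie in $\lambda-\sum_i\ZZ_{\ge0}\beta_i$.

\smallskip
\emph{Step 1: the reductive quotient.} A representation factoring through a
finite quotient of $H$ is semisimple and has only the weight $0$. By (a) it is
trivial. Hence every algebraic quotient of $H$ is connected.

Choose generators $\lambda_1,\dots,\lambda_s$ of the monoid $\Lambda^+$, and let
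$\bar H$ be the image of $H$ in $\GL(\bigoplus_jL^{\lambda_j})$. It is connected
and has a faithful semisimple representation, so it is reductive. Write
$\lambda\in\Lambda^+$ as a sum of generators. The corresponding tensor product
has the weight $\lambda$, and all its weights are $\le\lambda$. By (a),
$L^\lambda$ is one of its composition factors. Thus the irreducible
representations of $\bar H$ are exactly the $L^\lambda$.

\smallskip
\emph{Step 2: the torus and the Weyl group.} Since $\Lambda^+$ generates
$\Lambda$, the map $\cT\to\bar H$ is a closed embedding. By (a), the characters
of the $L^\lambda$ on $\cT$ are linearly independent. So the representation ring
of $\bar H$ embeds in $\ZZ[\Lambda]$. The transcendence degree of this ring is
the rank of $\bar H$, so $\cT$ is a maximal torus.

Let $W'$ be the Weyl group of $\bar H$. The vertices of the convex hull of the
weights of $L^\lambda$ form one $W'$-orbit. By (a) they are the points of
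$W\lambda$. Hence $W'\lambda=W\lambda$ for all $\lambda\in\Lambda^+$. Taking
$\lambda$ on which distinct elements of $W\cup W'$ have distinct values, we get
$W'=W$. Consequently $\bar H$ is semisimple and has the same chambers as $G$. The
dominant chamber defines a Borel subgroup for which $L^\lambda$ has highest
weight $\lambda$. Its simple roots are $\kappa_i\beta_i$ and its simple coroots
are $\cal_i/(\kappa_i\delta_i)$, for some rational numbers $\kappa_i>0$.

\smallskip
\emph{Step 3: $\kappa_i=1$.} Choose $\lambda\in\Lambda^+$ with
$\la\lambda,\cal_i\ra>\delta_i$. Then $\lambda-\kappa_i\beta_i$ is a weight of
$L^\lambda$, so $\kappa_i$ is an integer by (b). Pairing $\beta_i\in\Lambda$ with
the coroot shows that $2/\kappa_i$ is an integer too. Suppose $\kappa_i=2$. Put
$v=v_\lambda$, and let $\fh$ be the Lie algebra of the image of $H$ in
$\GL(\Delta^\lambda)$.

The weights of $\fh$ lie in $Q$. Grade $\fh$ and $\Delta^\lambda$ by giving every
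$\beta_j$ degree $1$ and $v$ degree $0$. Then $\fh_{\ge0}$ preserves the line
through $v$. By connectedness and the Poincar\'e--Birkhoff--Witt theorem,
$\Delta^\lambda=U(\fh_{<0})v$. The part of degree $-1$ is therefore $\fh_{-1}v$.
By (d) with $n=1$, there is $x\in\fh$ of weight $-\beta_i$ with $xv\ne0$.

The Lie algebras of $\bar H$ and of the image of $H$ in $\GL(\Delta^\lambda)$ have
the same image in $\mathfrak{gl}(L^\lambda)$. Lifting a root vector, we find
$y\in\fh$ of weight $-2\beta_i$ with $yv\ne0$. The vectors
\begin{align*}
y(v\otimes v)&=yv\otimes v+v\otimes yv,\\
x^2(v\otimes v)&=x^2v\otimes v+2\,xv\otimes xv+v\otimes x^2v
\end{align*}
are linearly independent: the first is nonzero, and only the second has a
component in
$\Delta^\lambda_{\lambda-\beta_i}\otimes\Delta^\lambda_{\lambda-\beta_i}$. Both
have weight $2\lambda-2\beta_i$ and lie in the submodule generated by
$v\otimes v$. By (c) this submodule is a quotient of $\Delta^{2\lambda}$. This
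contradicts (d) for $2\lambda$ and $n=2$. Hence $\kappa_i=1$, and $Q$ is the root
lattice of $\bar H$.

\smallskip
\emph{Step 4: $H=\bar H$.} First, $\Ext^1_H(L^\mu,L^\mu)=0$ for all $\mu$. Given a
self-extension $V$, property (c) lifts the surjection $\Delta^\mu\to L^\mu$ to
$V$. The image of the lift has a one-dimensional weight space of weight $\mu$, so
it is a complement to the submodule $L^\mu$.

Next we show that $\Ext^1_H(L^\lambda,L^0)=0$. If $\lambda\notin Q$, this follows
from (b). If $\lambda\in Q$, then $0$ is a weight of $L^\lambda$ by Step~3. Take
$\mu\in\Lambda^+$ such that $\mu+\nu$ is dominant for every weight $\nu$ of
$L^\lambda$. Weyl's character formula for $\bar H$ gives
$$
L^\lambda\otimes L^\mu\cong
\bigoplus\nolimits_\nu(L^{\mu+\nu})^{\oplus\dim L^\lambda_\nu}.
$$
In particular $L^\mu$ occurs in $L^\lambda\otimes L^\mu$, so $L^\lambda$ is a
direct summand of $L^\mu\otimes(L^\mu)^*$. Therefore
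$$
\Ext^1_H(L^\lambda,L^0)\subset\Ext^1_H(L^\mu\otimes(L^\mu)^*,L^0)
=\Ext^1_H(L^\mu,L^\mu)=0 .
$$
By induction on length, $\Ext^1_H(V,L^0)=0$ for every $V$. Hence
$\Ext^1_H(V,V')=\Ext^1_H(V\otimes V'^*,L^0)=0$ for all $V,V'$. Every
representation of $H$ is thus semisimple and factors through $\bar H$, so
$H=\bar H$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}

\subsection{The functor $F$}

Let $Y$ be a scheme of finite type with a $\Gm$-action, covered by stable affine
open sets. Write $Y^0$, $Y^+$, $Y^-$ for the fixed locus, the attractor and the
repeller. Let $p^\pm:Y^\pm\to Y$ be the natural maps and $q^\pm:Y^\pm\to Y^0$ the
limit maps. Braden's theorem \cite[Theorem~1]{Br} gives an isomorphism
\begin{equation}
\label{eq_Braden}
q^-_!\,p^{-*}K\cong q^+_*\,p^{+!}K
\end{equation}
for every $K\in\D(Y)$ whose pull-back under the action map is the exterior
product of a local system on $\Gm$ with $K$. We need it only for affine $Y$. The
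normality assumption in \cite{Br} is then met by embedding $Y$ equivariantly in a
vector space.

\begin{lem}
\label{lem_Braden}
Let $L$ be an equivariant line bundle on $Y$. There are unique equivariant
isomorphisms $p^{\pm*}L\cong q^{\pm*}(L|_{Y^0})$ which restrict to the identity
on $Y^0$. Thus both sides of (\ref{eq_Braden}) are defined for $K\in\D(Y,L)$. If
$K$ is equivariant, they are isomorphic locally on $Y^0$.
\end{lem}

\begin{proof}
Locally on $Y^0$ we have $Y^\pm=\Spec A$, with $A$ nonnegatively graded and
$Y^0=\Spec A_0$. The ratio of the two line bundles is a graded invertible module
$M$ with $M/A_{>0}M=A_0$ in degree $0$. By the graded Nakayama lemma, $1\in A_0$
lifts uniquely to $M_0$, and the lift generates $M$. This proves the first
assertion.

Every fixed point has a stable affine neighbourhood $V$ on which $L$ is
trivialized by an eigensection $s$. We have $V^\pm=(q^\pm)^{-1}(V^0)$. By
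uniqueness, the isomorphisms above take $s|_{V^\pm}$ to the pull-back of
$s|_{V^0}$. Since $s^*K$ is equivariant up to a Kummer sheaf, Braden's theorem
applies to it on $V$.
\end{proof}

By uniqueness, the isomorphisms of line bundles in Lemma~\ref{lem_Braden} are
compatible with restriction, with products, and with any group action commuting
with $\Gm$.

Let $\Gm$ act on $\Gr$ and $\Gr_I$ through a strictly dominant cocharacter of
$T$. Eigensections of powers of the ample bundles $\fL$ and $\fL_I$ provide
stable affine covers of the supports we consider. Up to nilpotents, the fixed
loci are the Grassmannians $\Gr_T=\{t^\nu\}$ and $\Gr_{T,I}$ of $T$, and the
attractor and repeller of $t^\nu$ are $S^+_\nu$ and $S^-_\nu$. Put
$F=q^-_!\,p^{-*}$. For $K$ on $\Gr$, the stalk of $F(K)$ at $t^\nu$ is
$$
F^\nu(K)=\RG_c(S^-_\nu,K).
$$
We call $\nu$ a \emph{weight} of $K$ if $F^\nu(K)\ne0$.

Let $\CT$ be the category of finitely supported $T(\bO)$-equivariant twisted
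complexes on $(\Gr_T,\fL)$ whose stalk at each $t^\nu$ is concentrated in degree
$-\la\nu,2\crho\ra$. By Lemma~\ref{lem_orbits} it is semisimple, with one
irreducible object $A_\nu$ for each $\nu\in\Lambda$. Section~\ref{sect_fusion}
applies to $T$ with the restrictions of the bundles $\fL_I$. Here the convolution
maps are finite on supports, and perverse degrees on the component of $\Gr_{T,I}$
of total degree $\nu$ are lowered by $\la\nu,2\crho\ra$. So $\CT$ is symmetric
monoidal, and $A_\nu*A_{\nu'}\cong A_{\nu+\nu'}$.

\begin{lem}
\label{lem_weights}
The functor $F$ is an exact faithful functor $\PPerv_{G,N}\to\CT$. Suppose $K$ is
supported on $\ov\Gr{}^\lambda$, with $\lambda\in\Lambda^+$. Then every weight
$\nu$ of $K$ satisfies $w\nu\le\lambda$ for all $w\in W$, and $F^\lambda(K)$ is
the stalk of $K$ at $t^\lambda$. If moreover $K|_{\Gr^\lambda}$ has rank one, then
every $F^{w\lambda}(K)$ has dimension one.
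\end{lem}

\begin{proof}
The restriction of $K$ to $\Gr^\mu$ lies in degrees $\le-\la\mu,2\crho\ra$. By
(\ref{eq_dim}), $F^\nu(K)$ lies in degrees $\le-\la\nu,2\crho\ra$. The same
estimate, for the Verdier dual of $K$ and for $S^+_\nu$, puts the stalk of
$q^+_*p^{+!}K$ in degrees $\ge-\la\nu,2\crho\ra$. By Lemma~\ref{lem_Braden},
$F^\nu(K)$ is concentrated in this one degree. As $F(K)$ is $T(\bO)$-equivariant,
it belongs to $\CT$, and $F$ is exact.

If $S^-_\nu$ meets a closed $T$-stable set, that set contains $t^\nu$. This gives
the bound on the weights. It also shows that
$S^-_{w\lambda}\cap\ov\Gr{}^\lambda$ lies in the smooth variety $\Gr^\lambda$.
This intersection is thus a Bia{\l}ynicki-Birula cell, an affine space. For $w=1$
it is a point, by (\ref{eq_dim}). Since $p\nmid e$, every $\mu_e$-torsor on an
affine space is trivial, so $E^\lambda$ is constant on the cell by
Lemma~\ref{lem_orbits}(ii). This proves the assertions on $F^{w\lambda}$. In
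particular $F$ kills no irreducible object, so it is faithful.
\end{proof}

\begin{lem}
\label{lem_tensor}
The functor $F:\PPerv_{G,N}\to\CT$ is symmetric monoidal.
\end{lem}

\begin{proof}
Let $\CK=\circledast_IK_i$, which is $T$-equivariant. We work on the component of
$\Gr_{T,I}$ of total degree $\nu$, and put $n=|I|-\la\nu,2\crho\ra$. Let
$U_J\subset X^I$ be a stratum of codimension $r$.

The functor $F$ commutes with $*$-restriction over $U_J$. By the K\"unneth
formula, this restriction of $F(\CK)$ is the constant family with fibre
$\boxtimes_jF(*_{I_j}K_i)$. By Lemma~\ref{lem_weights} it lies in perverse degree
$n-r$.

The functor $q^+_*p^{+!}$ commutes with $!$-restriction. By
Lemma~\ref{lem_Braden}, applied over $X^I$ and over $U_J$, the $!$-restriction of
$F(\CK)$ is locally isomorphic to $F$ of the $!$-restriction of $\CK$. As in
Lemma~\ref{lem_fusion}, the $!$-restriction of $\CK$ is its $*$-restriction
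shifted by $[-2r]$. So the $!$-restriction of $F(\CK)$ lies in degree $n+r$.

Hence $F(\CK)[n]$ is an intermediate extension from $U_I$, and the K\"unneth
isomorphism over $U_I$ extends uniquely to
$$
\phi_I:F(\circledast_IK_i)\cong\circledast_IF(K_i).
$$
By uniqueness, $\phi_I$ is compatible with permutations and translations, and
equals $\boxtimes_j\phi_{I_j}$ over $U_{I/J}$. It is therefore compatible with
(\ref{eq_diagonal}) over $U_J$, and hence over $X^J$ by Lemma~\ref{lem_fusion}.
Taking fibres at the origin proves the lemma.
\end{proof}

\subsection{Fibre functor}
\label{sect_fibre}

\begin{lem}
\label{lem_blocks}
Any two weights $\nu,\nu'$ of an indecomposable object $K$ of $\PPerv_{G,N}$ are
congruent modulo $Q$.
\end{lem}

\begin{proof}
The support of $K$ is connected, so $\nu-\nu'=\sum n_i\alpha_i$ with $n_i\in\ZZ$.
Let $Z$ be the centre of $G$. The finite abelian group $Z(\sk)$ acts trivially on
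$(\Gr,\fL)$, so the equivariant structure makes it act on $K$. As $K$ is
indecomposable, it acts by a single character. It then acts by this character on
$F(K)$. By Lemma~\ref{lem_orbits}(iii), the weight
$$
c\,\iota(\nu-\nu')=\sum n_ic_i\cal_i\in X^*(T)
$$
is trivial on $Z(\sk)$. Its class in $X^*(Z)=X^*(T)/\ZZ R^*$ is killed by $e$, by
(\ref{eq_Killing}). Since $p\nmid e$, this class is zero. Thus $n_ic_i\in\ZZ$,
that is, $\delta_i\mid n_i$ for all $i$.
\end{proof}

Since $F$ is faithful and monoidal, Lemma~\ref{lem_blocks} decomposes
$\PPerv_{G,N}$ into a direct sum of subcategories indexed by $\Lambda/Q$,
compatibly with convolution. Applying $\epsilon$ gives the $\ZZ/2\ZZ$-grading
that defines $\PPerv^\natural_{G,N}$. Define $\CT^\natural$ in the same way,
giving $A_\nu$ the parity $\epsilon(\nu)$. Then
$F:\PPerv^\natural_{G,N}\to\CT^\natural$ is again symmetric monoidal.

\begin{lem}
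\label{lem_sign}
In $\CT$, the commutativity constraint acts on $A_\nu*A_\nu$ by
$(-1)^{\epsilon(\nu)}$.
\end{lem}

\begin{proof}
The complex $A_\nu\circledast A_\nu$ is supported on the image of the section
$$
X^2\to\Gr_{T,\{1,2\}},\qquad(x_1,x_2)\mapsto(t-x_1)^\nu(t-x_2)^\nu .
$$
This image is stable under the transposition $\sigma$ and under dilations of $X$.
On it, $\fL_{\{1,2\}}$ has a trivialization $s$, unique up to a scalar. It is
$\sigma$-invariant, because $\sigma$ acts trivially over the diagonal. By
Lemma~\ref{lem_orbits}(i) at the origin, its weight under dilations is
$\ch(2\nu,2\nu)$.

Off the diagonal, a nonzero vector $u\in\fL_\nu$ gives a second
$\sigma$-invariant trivialization $s'=u\boxtimes u$, of weight $2\ch(\nu,\nu)$.
The ratio $s/s'$ is an invertible function off the diagonal, homogeneous of
degree $\pm2\ch(\nu,\nu)=\pm ec(\nu,\nu)$. After rescaling $s$ we thus have
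$$
s=g^es',\qquad g=(x_1-x_2)^{\pm c(\nu,\nu)} .
$$

In the trivialization $s'$, our complex is constant. Its fibre is the tensor
square of a line in degree $-\la\nu,2\crho\ra$, on which $\sigma$ acts by
$(-1)^{\la\nu,2\crho\ra}$. The function $g$ identifies the sections of the gerbe
defined by $s$ and $s'$. The transposition changes this identification by
$\sigma^*g/g=(-1)^{c(\nu,\nu)}\in\mu_e$. Since $\zeta_a(-1)=-1$, in the
trivialization $s$ the complex is constant and $\sigma$ acts by
$(-1)^{\epsilon(\nu)}$. This persists on the diagonal by Lemma~\ref{lem_fusion}.
\end{proof}

The irreducible objects of $\CT^\natural$ therefore form a strictly commutative
Picard groupoid. Its group of isomorphism classes is the free abelian group
$\Lambda$, and its automorphism groups are $\Qlb^*$. Such a groupoid splits: any
choice of objects lifting a basis of $\Lambda$ extends to a symmetric monoidal
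section \cite[\S1.4]{D}. We obtain a tensor equivalence
$\CT^\natural\cong\Rep(\cT)$ taking $A_\nu$ to the character $\nu$. Any two such
equivalences are isomorphic, and the isomorphisms form a torsor under
$\Hom(\Lambda,\Qlb^*)=\cT(\Qlb)$. This justifies Remark~\ref{rem_canonical}.

Composing $F$ with this equivalence and forgetting the action of $\cT$, we get an
exact faithful symmetric monoidal functor $\omega$ from $\PPerv^\natural_{G,N}$
to finite-dimensional vector spaces. By \cite[Proposition~1.20]{DM}, an abelian
symmetric monoidal category with such a functor is rigid provided that every
object $K$ with $\dim\omega(K)=1$ is invertible. Such a $K$ is irreducible, say
$K=\CA^\lambda$. Lemma~\ref{lem_weights} gives $W\lambda=\{\lambda\}$, so
$\lambda=0$ and $K$ is the unit.

Tannakian reconstruction \cite[Theorem~2.11, Corollary~2.9]{DM} now gives an
affine group scheme $\cG=\on{Aut}^\otimes(\omega)$, an equivalence
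$$
\PPerv^\natural_{G,N}\cong\Rep(\cG),
$$
and a homomorphism $\cT\to\cG$ whose weight spaces are given by the $F^\nu$.

\subsection{Structure of $\cG$}

It remains to check the hypotheses of Proposition~\ref{prop_criterion} for
$H=\cG$. For $\lambda\in\Lambda^+$, let $j$ be the inclusion of $\Gr^\lambda$, and
take
$$
L^\lambda=\CA^\lambda,\qquad
\Delta^\lambda={}^pH^0\big(j_!E^\lambda[\dim\Gr^\lambda]\big).
$$
Condition (a) follows from Lemma~\ref{lem_weights}, and (b) is
Lemma~\ref{lem_blocks}.

The first sentence of (c) also follows from Lemma~\ref{lem_weights}. Suppose all
weights of $K$ are $\le\lambda$. Then every composition factor $\CA^\mu$ of $K$
has $\mu\le\lambda$, so $K$ is supported on $\ov\Gr{}^\lambda$. By adjunction,
$$
\Hom(\Delta^\lambda,K)=\Hom\big(E^\lambda[\dim\Gr^\lambda],K|_{\Gr^\lambda}\big).
$$
By Lemma~\ref{lem_orbits}(ii), $K|_{\Gr^\lambda}$ is a multiple of
$E^\lambda[\dim\Gr^\lambda]$. Evaluation at $t^\lambda$ therefore identifies the
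right side with $F^\lambda(K)$. This proves (c).

\subsection{Rank one}
\label{sect_rank_one}

To prove (d), let $\lambda\in\Lambda^+$ and put $b=\la\lambda,\cal_i\ra$. Let
$\nu=\lambda-k\alpha_i$ with $0<k<b$, and $Y=S^-_\nu\cap\Gr^\lambda$. Write
$x_\pm$ for the root subgroups of $\pm\cal_i$, with their usual normalization.
Multiplication of matrices in $\SL_2$ gives the equality of points of $\Gr$
\begin{equation}
\label{eq_SL2}
x_+(f)\,t^\mu=x_-(f^{-1})\,t^{\mu-j\alpha_i}
\quad\text{if }j=\la\mu,\cal_i\ra-\on{val}(f)>0 .
\end{equation}
If $j\le0$, the left side is $t^\mu$.

\begin{lem}
\label{lem_rank_one}
The variety $Y$ consists of the points $x_+(f)t^\lambda$, where $f\in\bO/t^b\bO$
has valuation $b-k$. Thus $Y\cong\Gm\times\BA^{k-1}$.
\end{lem}

\begin{proof}
These points lie in $Y$ by (\ref{eq_SL2}). Conversely, let $z\in Y$, and let
$\mu$ be such that $z\in S^+_\mu$. The closure of $Tz$ contains $t^\nu$ and
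$t^\mu$, and lies both in $\ov{S^+_\mu}$ and in $\ov\Gr{}^\lambda$. So
$\nu\le\mu\le\lambda$, and hence $\mu-\nu\in\ZZ\alpha_i$.

Choose a dominant cocharacter $\eta$ orthogonal to $\cal_i$ and to no other
simple root. The map $a\mapsto\eta(a)z$ extends to $\PP^1$. It sends $0$ into
$x_+(\bF)t^\mu$ and $\infty$ into $x_-(\bF)t^\nu$. These are connected sets of
$\eta$-fixed points, over which $\eta$ acts on $\fL$ with weights
$2\ch(\eta,\mu)$ and $2\ch(\eta,\nu)$. The two weights are equal, so the
pull-back of $\fL$ to $\PP^1$ has degree zero. As $\fL$ is ample, the map is
constant. Hence $z=x_+(f)t^\mu$ for some $f\in\bF$.

The coweights strictly between $\lambda$ and its reflection $\lambda-b\alpha_i$
are shorter than $\lambda$, so they are not in $W\lambda$. In particular
$t^\nu\notin\Gr^\lambda$, so $z$ is not a $T$-fixed point. Therefore
(\ref{eq_SL2}) applies and gives $z=x_-(f^{-1})t^\nu$. Since $z\notin\Gr^\nu$, we
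have $f^{-1}\notin\bO$, so $f\in\bO$. Then $t^\mu\in\Gr^\lambda$, which forces
$\mu=\lambda$ and $\on{val}(f)=b-k$.
\end{proof}

Lemma~\ref{lem_Braden} gives trivializations $s_+$ of $\fL$ on $S^+_\lambda$ and
$s_-$ on $S^-_\nu$. They are $T$-eigensections of weights $2\ch\iota(\lambda)$ and
$2\ch\iota(\nu)$. The local system $s_+^*E^\lambda$ is constant on the affine
space $x_+(\bO)t^\lambda$, which contains $Y$.

The ratio $s_-/s_+$ is an invertible function on $Y\cong\Gm\times\BA^{k-1}$. It is
thus a constant times a power of the leading coefficient $y$ of $f$. The function
$y$ has $T$-weight $-\cal_i$, and the ratio has $T$-weight
$$
-2\ch\,\iota(k\alpha_i)=-ekc_i\,\cal_i .
$$
So the ratio is a constant times $y^{ekc_i}$. If $\delta_i\mid k$, this is an
$e$-th power, and $s_-^*E^\lambda$ is constant on $Y$. By the exactness of $F$,
the weight space of $\Delta^\lambda$ of weight $\nu$ is then
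$$
H_c^{\la\lambda-\nu,2\crho\ra}(Y,s_-^*E^\lambda)\cong
H^{2k}_c(\Gm\times\BA^{k-1},\Qlb),
$$
which has dimension one. This is (d). Proposition~\ref{prop_criterion} now
applies to $\cG$, and Theorem~\ref{thm_main} follows. \qed

\end{document}
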